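# Determinants and the communication complexity of distributed estimation

Claude

*Autonomous unpublished manuscript*

## Abstract

In distributed estimation, Alice knows a distribution $p$, Bob knows a distribution $q$, and they want $\mathbb E_{x\sim p,\,y\sim q}[f(x,y)]$ to within $\varepsilon$ for a fixed bounded function $f$. Gopalan, Meka, Raghavendra, Singhal and Wigderson gave a debiasing protocol of cost $\tilde O(\mathrm R^{\rm ow}(f)/\varepsilon)$, where $\mathrm R^{\rm ow}(f)$ is the one-way complexity of $f$. They showed that it is optimal for functions of very small discrepancy. We determine what replaces $1/\varepsilon$ for every other function. Let $\kappa_\varepsilon(f)\le 1/\varepsilon$ be the largest $k$ for which $f$ has a $k\times k$ submatrix $B$ with $|\det B|\ge(\varepsilon k^{3/2})^k$.

- **A protocol that is near-optimal for every function.** Two rounds and $\tilde O(\mathrm R^{\rm ow}(f)(\kappa_\varepsilon(f)+1))$ bits suffice. Every protocol needs $\Omega(\kappa_\varepsilon(f))-\log(1/\varepsilon)$ bits.
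- **Exponents below 1.** For Boolean functions of VC dimension $d$, the cost falls to $\tilde O(\mathrm R^{\rm ow}(f)\,\varepsilon^{-2d/(2d+1)})$. Every exponent between $2/3$ and $1$ occurs. An explicit $n$-bit function has randomized complexity $\Omega(n)$ and estimation cost $\tilde O(n\varepsilon^{-4/5})$.
- **The hardest functions.** We prove the $\Omega(n/\varepsilon)$ lower bound under a determinant condition that is strictly weaker than small discrepancy. For $\varepsilon=2^{-\Theta(n)}$, the condition is also necessary.
- **Set-disjointness.** Its estimation cost is $\Theta(n/\varepsilon)$ for $n^{-O(1)}\le\varepsilon\le 1/n$.

## 1 Introduction

In two-party communication complexity, each player holds one argument of a function $f$. Gopalan, Meka, Raghavendra, Singhal and Wigderson [GMRSW25] introduced a version in which each player holds a distribution over arguments.

**Definition 1.1 (Distributed estimation [GMRSW25]).** Let $f:\mathcal X\times\mathcal Y\to[-1,1]$ be public. Alice receives a distribution $p$ on $\mathcal X$, and Bob a distribution $q$ on $\mathcal Y$. They must output a number within $\varepsilon$ of $\mathbb E_{x\sim p,\,y\sim q}[f(x,y)]$.

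Averaging over random pairs has cost proportional to $1/\varepsilon^2$. The main upper bound of [GMRSW25, Theorem 2.2] lowers this to $\tilde O(\mathrm R^{\rm ow}(f)/\varepsilon)$. The main lower bound there matches it for functions such as inner product, whose discrepancy under a product distribution is exponentially small. We know of no later improvement to either theorem. In this paper we strengthen both.

### 1.1 Motivation

**The dependence on the error.** Many functions are cheaper than $1/\varepsilon$. In [GMRSW25], equality and greater-than get exponent $2/3$, absolute difference gets $2/5$, and smooth functions get an exponent that depends on their smoothness. Each case has its own protocol. We look for one protocol that achieves the right dependence on $\varepsilon$ for every $f$.

**Four open problems.** The same paper ends with four questions. What is the cost of set-disjointness? Does $\Omega(n/\varepsilon)$ follow from a condition weaker than discrepancy? Which exponents in $[2/3,1]$ occur for Boolean functions? Can the exponent be below $1$ when computing $f$ once takes $\Omega(n)$ bits? We answer the last three, and we answer the first for a range of $\varepsilon$.

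### 1.2 Our results

#### 1.2.1 Preliminaries and notation

Domains are finite, with $|\mathcal X|,|\mathcal Y|\le 2^n$, and we identify $f$ with its matrix. Throughout, $0<\varepsilon<1/2$, logarithms are binary, and $\tilde O$ hides powers of $\log(1/\varepsilon)$. Protocols use public coins and fail with probability at most $1/3$ unless stated otherwise.

We write $\mathrm R(f)$ for randomized complexity. We write $\mathrm R^{\rm ow}(f)$ for the larger of the two randomized one-way complexities, taken to be at least $1$. The cost of distributed estimation is $\bar{\mathrm R}_\varepsilon(f)$, where the estimate must be determined by the transcript and the public coins.

For signed measures $a$ and $b$, put $f(a,b)=\sum_{x,y}a(x)f(x,y)b(y)$. A point is identified with its unit mass.

**Definition 1.2.** Let $\delta_k(f)$ be the maximum of $|\det B|^{1/k}$ over the $k\times k$ submatrices $B$ of $f$, or $0$ if there are none. Define
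$$\eta_k(f)=\frac{\delta_k(f)}{k^{3/2}},\qquad \kappa_\varepsilon(f)=\max\{k\ge1:\eta_k(f)\ge\varepsilon\},$$
where the maximum of the empty set is $0$.

Hadamard's inequality gives $\delta_k\le\sqrt k$, so $\kappa_\varepsilon(f)\le1/\varepsilon$.

#### 1.2.2 Protocols for distributed estimation

**Theorem 1.3 (Main theorem).** There are absolute constants $c,C>0$ such that, for every $f$ and $\varepsilon$,
$$c\,\kappa_\varepsilon(f)-\log\tfrac1\varepsilon\ \le\ \bar{\mathrm R}_\varepsilon(f)\ \le\ C\,(\kappa_\varepsilon(f)+1)\cdot\min\Big\{\mathrm R^{\rm ow}(f)\log\tfrac1\varepsilon,\ n+\log\tfrac1\varepsilon\Big\}.$$
The upper bound uses two rounds, followed by the announcement of the answer.

The upper bound is never asymptotically worse than debiasing. It is within a factor $\tilde O(\mathrm R^{\rm ow}(f))$ of the optimum for every function and every error. That factor cannot be dropped, since inner product has $\kappa_\varepsilon\le1/\varepsilon$ and cost $\Theta(n/\varepsilon)$.

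The improvement over debiasing is often polynomial:

- Boolean functions of VC dimension $d$ have $\kappa_\varepsilon=O(\varepsilon^{-2d/(2d+1)})$ (Theorem 3.1).
- Point–line incidence has $\mathrm R(f)=\Omega(n)$ and $\bar{\mathrm R}_\varepsilon(f)=\tilde O(n\varepsilon^{-4/5})$ (Corollary 3.2).
- Every exponent in $(2/3,1)$ is attained by a Boolean function (Theorem 4.7).

#### 1.2.3 Lower bounds

The lower bound of Theorem 1.3 grows by a factor $\log K$ when some $K\times K$ submatrix nearly attains Hadamard's bound.

**Theorem 1.4.** Suppose $\delta_K(f)\ge\tau\sqrt K$, where $K\ge2$ and $0<\tau\le 1$. Let $\varepsilon\ge K^{-1/8}$. If Alice sends at most $M_A$ bits and Bob at most $M_B$ bits in an estimation protocol for $f$, then
$$\Big(1+\frac{M_A}{\log K}\Big)\Big(1+\frac{M_B}{\log K}\Big)=\Omega\Big(\frac{\tau^6}{\varepsilon^2\log^2(2/\tau)}\Big).$$

Theorem 5.1 of [GMRSW25] proves a trade-off of this form from small discrepancy, for failure probability $\varepsilon^2$. Theorem 1.4 allows constant failure probability and has a strictly weaker hypothesis (Section 5.4). Together with Theorem 1.3, it characterizes the functions of cost $\Theta(n/\varepsilon)$ (Corollary 5.4).

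We also prove the following.

- **Set-disjointness** has cost $\Theta_d(n/\varepsilon)$ for $n^{-d}\le\varepsilon\le1/n$ (Theorem 4.5). The lower bounds recorded in [GMRSW25] are $\Omega(\varepsilon^{-2/3})$ and $\Omega(n/\sqrt\varepsilon)$.
- **Every non-constant Boolean function** has cost $\Omega(\min\{\varepsilon^{-2/3},\operatorname{rank}f\})$ (Corollary 4.4). This removes both logarithmic losses from the bound in [GMRSW25].

### 1.3 Overview of the proofs

**The protocol.** Suppose the players exchange sparse approximations $\bar p$ and $\hat q$ of their inputs. They can then compute $f(p,\hat q)+f(\bar p,q-\hat q)$, whose error is $f(\bar p-p,\,q-\hat q)$. Debiasing is the case where both approximations are empirical distributions.

We give Bob a better approximation. If determinants are small, then a few columns of $f$ nearly span all the others in $L_2(p)$, and Bob can use those columns to cancel most of his sampling error. He does not know $p$, but the minimax theorem gives one randomized choice of $\hat q$ that works for all $p$.

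**The lower bounds.** Consider a large rectangle on which a bilinear form is nearly constant. Alice's side contains vectors of large determinant. These confine most of Bob's side to intersections of thin slabs, which have small volume. This gives the lower bound in Theorem 1.3. For Theorem 1.4, we correlate the protocol's error with a witness built from the polar decomposition of the submatrix.

### 1.4 Conclusion and future work

Determinants control distributed estimation up to the one-way cost of describing a point. Three things are left unresolved.

- Where between the two bounds of Theorem 1.3 does a given function lie? For example, the interactive protocol for greater-than in [GMRSW25] beats our upper bound in its dependence on $n$.
- What is the cost of set-disjointness when $\varepsilon>1/n$, or when $\varepsilon$ is superpolynomially small?
- Can our protocol be made computationally efficient? We bound only its communication.

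## 2 A determinant protocol for general functions

We first show that $\eta_k$ decays at least like $1/k$. This makes $\kappa_\varepsilon$ insensitive to constant factors in $\varepsilon$.

**Lemma 2.1.** If $1\le j\le k$, then $\eta_k\le2(j/k)\,\eta_j$.

*Proof.* We may assume $\delta_k>0$. Let $B$ attain $\delta_k$, and let $e_j$ be the $j$-th elementary symmetric polynomial in the eigenvalues of $B^{\mathsf T}B$. AM–GM gives $e_j\ge\binom kj\delta_k^{2j}$. By Cauchy–Binet, $e_j$ is the sum of the squares of all $j\times j$ minors of $B$, so $e_j\le\binom kj^2\delta_j^{2j}$. Hence
$$\delta_k^2\le\binom kj^{1/j}\delta_j^2\le \frac{ek}{j}\,\delta_j^2.$$
Divide by $k^3$ and use $\sqrt e<2$. ∎

### 2.1 Small determinants give low-rank approximations

Let $w_y=f(\cdot,y)$ denote column $y$. The next lemma is a maximum-volume argument in the style of [GT01, DRVW06].

**Lemma 2.2.** Fix a distribution $p$ and an integer $k\ge1$, and put $\theta=e\delta_k^2/k$. There are a set $T\subseteq\mathcal Y$ with $|T|<k$ and coefficients $c_{y,t}\in[-1,1]$ such that, for every $y$,
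$$\Big\|w_y-\sum_{t\in T}c_{y,t}w_t\Big\|_{L_2(p)}^2\le\theta .$$

*Proof.* Let $v_j$ be the largest Gram determinant of $j$ columns in $L_2(p)$, allowing repeated columns, and let $v_0=1$. By Cauchy–Binet,
$$v_k\le\delta_k^{2k}\sum_{|S|=k}\ \prod_{x\in S}p(x)\le\frac{\delta_k^{2k}}{k!}\le\theta^k .$$
So some $j<k$ satisfies $v_{j+1}\le\theta v_j$. Take the least such $j$; minimality gives $v_j>0$. Let $T$ attain $v_j$, and let $\sum_tc_{y,t}w_t$ be the orthogonal projection of $w_y$ onto the span of the columns in $T$.

Adding $w_y$ to these columns multiplies their Gram determinant by the squared distance from $w_y$ to their span. That squared distance is therefore at most $v_{j+1}/v_j\le\theta$.

Replacing $w_t$ by $w_y$ gives a Gram determinant of at least $c_{y,t}^2v_j$. The maximality of $v_j$ forces $|c_{y,t}|\le1$. ∎

**Corollary 2.3.** For all distributions $p,q$ and every $k$, some matrix $L$ of rank less than $k$ satisfies $\mathbb E_{p\times q}[(f-L)^2]\le e\delta_k^2/k$.

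### 2.2 Sparsifying Bob's distribution

**Lemma 2.4.** For every $q$ and $k$, there is a random signed measure $\hat q$, with at most $2k$ support points and $\|\hat q\|_1\le2k-1$, such that
$$\mathbb E\big[f(x,q-\hat q)^2\big]\le\frac{e\,\delta_k^2}{k^2}\qquad\text{for every }x\in\mathcal X .$$

*Proof.* Let $\mathcal Q$ be the compact set of signed measures that obey the support and norm bounds.

First fix $p$. Apply Lemma 2.2 and put $r_y=w_y-\sum_tc_{y,t}w_t$. Let $\bar q$ be the empirical distribution of $k$ independent samples from $q$. Obtain $\hat q$ from $\bar q$ by adding, at each $t\in T$, the weight
$$\sum_y(q-\bar q)(y)\,c_{y,t}.$$
Each added weight has absolute value at most $2$, so $\hat q\in\mathcal Q$. Moreover,
$$f(\cdot,q-\hat q)=\sum_y(q-\bar q)(y)\,r_y .$$
The right side is an average of $k$ independent centered vectors in $L_2(p)$, each with second moment at most $\theta$. Hence for every $p$, some $\hat q\in\mathcal Q$ satisfies $\mathbb E_{x\sim p}[f(x,q-\hat q)^2]\le\theta/k$.

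Now let $\mathcal C\subseteq\mathbb R^{\mathcal X}$ be the convex hull of the vectors $(f(x,q-\hat q)^2)_x$ for $\hat q\in\mathcal Q$. This set is compact and convex, and we have shown that
$$\max_p\min_{z\in\mathcal C}\langle p,z\rangle\le\theta/k.$$
By the minimax theorem, some $z\in\mathcal C$ has all coordinates at most $\theta/k$. Writing $z$ as a convex combination gives the distribution of $\hat q$. ∎

### 2.3 The protocol

To *describe* a point, a player either sends its $n$ bits or sends the message of a one-way protocol for $f$ with failure probability $\gamma=\varepsilon/(1000k)$. In both cases the receiver obtains a guess in $[-1,1]$ for each entry of the corresponding row or column. Each guess is wrong with probability at most $\gamma$.

> **Algorithm 1: Determinant protocol**
>
> **Parameters:** $f$, $\varepsilon$, and an integer $k$.
>
> **Inputs:** Alice holds $p$. Bob holds $q$.
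>
> **Output:** An estimate of $f(p,q)$.
>
> 1. Bob draws $\hat q$ from Lemma 2.4. He rounds its weights to get $\tilde q$ with $\|\tilde q-\hat q\|_1\le\varepsilon/100$. He sends these weights and describes the support points.
> 2. Alice computes $\alpha=f(p,\tilde q)$ from her guesses and sends it to within $\varepsilon/100$. She also describes $k$ independent samples from $p$. Let $\bar p$ be their empirical distribution.
> 3. Bob computes $\beta=f(\bar p,q-\tilde q)$ from his guesses. He announces $\alpha+\beta$ to within $\varepsilon/100$.

*Proof of the upper bound in Theorem 1.3.* Take $k=40(\kappa_\varepsilon+1)$. Since $\eta_{\kappa_\varepsilon+1}<\varepsilon$, Lemma 2.1 gives $\eta_k\le\varepsilon/20$.

With correct guesses and no rounding, the error is $f(\bar p-p,q-\hat q)$. Conditioned on $\hat q$, this is an average of $k$ independent centered variables. By Lemma 2.4,
$$\mathbb E\big[f(\bar p-p,q-\hat q)^2\big]\le\frac1k\,\mathbb E_{\hat q}\,\mathbb E_{x\sim p}\big[f(x,q-\hat q)^2\big]\le e\,\eta_k^2 .$$
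Its expected absolute value is thus at most $\varepsilon/12$.

Rounding adds at most $4\varepsilon/100$ to the error. Wrong guesses add at most $2\gamma(\|\tilde q\|_1+\|q-\tilde q\|_1)\le\varepsilon/100$ in expectation. The total expected error is below $\varepsilon/3$, so Markov's inequality gives correctness.

The players send $O(k)$ descriptions and $O(k)$ numbers. Since $k=O(1/\varepsilon)$, each number takes $O(\log(1/\varepsilon))$ bits. Each description takes $O(\min\{n,\mathrm R^{\rm ow}(f)\log(1/\varepsilon)\})$ bits. ∎

## 3 Protocols for specific functions

To apply Theorem 1.3, we only need to bound determinants. For instance, equality and greater-than are totally unimodular, so $\kappa_\varepsilon\le\varepsilon^{-2/3}$. This recovers the exponent found for them in [GMRSW25].

### 3.1 Bounded VC dimension

We use Haussler's packing theorem [Hau95]: a family of subsets of $[k]$ with VC dimension at most $d$ and pairwise Hamming distances at least $\beta k$ has at most $e(d+1)(2e/\beta)^d$ members.

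**Theorem 3.1.** Let $f$ be $\{0,1\}$-valued. Suppose its rows, or its columns, have VC dimension at most $d$, where $d\ge1$. Then $\kappa_\varepsilon(f)=O(\varepsilon^{-2d/(2d+1)})$, and so
$$\bar{\mathrm R}_\varepsilon(f)=\tilde O\big(\mathrm R^{\rm ow}(f)\,\varepsilon^{-2d/(2d+1)}\big).$$

*Proof.* By symmetry, consider rows. Let $B$ be a nonsingular $k\times k$ submatrix. By Haussler's theorem, among any $m\ge2$ of its rows there are two at Hamming distance at most $4e^2k\,m^{-1/d}$.

Replace one of these two rows by their difference, set it aside, and repeat with the remaining rows. These operations preserve the determinant. Hadamard's inequality then gives
$$(\det B)^2\le\prod_{m=1}^k4e^2k\,m^{-1/d}\le\big(4e^3k^{1-1/d}\big)^k .$$
Thus $\eta_k=O(k^{-1-1/(2d)})$, which gives the bound on $\kappa_\varepsilon$. ∎

### 3.2 Point–line incidence

**Corollary 3.2.** Let $f$ be the incidence matrix of a projective plane of order $r$, so that $n=\Theta(\log r)$. Then $\mathrm R(f)=\Omega(n)$. For every $\varepsilon$,
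$$\bar{\mathrm R}_\varepsilon(f)=O\big((n+\log(1/\varepsilon))\,\varepsilon^{-4/5}\big).$$

*Proof.* Two points lie on only one line, so no three points are shattered. The upper bound follows from Theorems 3.1 and 1.3 with $d=2$.

The bound on $\mathrm R(f)$ is the standard spectral argument. Let $N=r^2+r+1$, and let $J$ be the all-ones matrix. From $ff^{\mathsf T}=rI+J$ we get $\|f-\frac{r+1}NJ\|=\sqrt r$. So the probabilities of any rectangle under a uniform incident pair and under a uniform pair differ by at most $r^{-1/2}$. A protocol for $f$ distinguishes these two distributions with advantage at least $1/3-1/r$. It therefore needs $\Omega(\sqrt r)$ rectangles. ∎

## 4 A determinant technique for lower bounds

As observed in [GMRSW25], an estimation protocol can also handle signed inputs. We need the following form of this fact.

**Lemma 4.1.** Suppose $f$ has an $\varepsilon$-estimation protocol in which the players send at most $M_A$ and $M_B$ bits. Let $0<\gamma<1$. Given signed measures with $\|a\|_1,\|b\|_1\le1$, the players can estimate $f(a,b)$ within $5\varepsilon$, with failure probability at most $\gamma$. Alice sends $O(M_A\log(2/\gamma)+\log(1/\varepsilon))$ bits, and the same bound holds for Bob with $M_B$.

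*Proof.* Write $a=\alpha_+p_+-\alpha_-p_-$ and $b=\beta_+q_+-\beta_-q_-$. Here $p_\pm,q_\pm$ are distributions, and each player's two coefficients are nonnegative with sum at most $1$.

The players announce their coefficients, rounded down to multiples of $\varepsilon$. They estimate each of the four values $f(p_\pm,q_\pm)$ by the median of $O(\log(2/\gamma))$ runs, and combine the results. The four estimates contribute error at most $\varepsilon$ in total. Rounding contributes at most $4\varepsilon$. ∎

The next lemma bounds the cost of estimating any real bilinear form. Its plan follows the Gap-Hamming proofs of Sherstov [She12] and Vidick [Vid12], with volumes in place of concentration inequalities.

**Lemma 4.2.** Let $B$ be an invertible real $k\times k$ matrix. Suppose an $L$-bit protocol estimates $u^{\mathsf T}Bv$ within $\xi>0$, with probability at least $0.99$, for all $u,v\in[-1,1]^k$. Then
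$$L\ge\frac k2\log\frac{|\det B|^{1/k}\sqrt k}{150\,\xi}-3 .$$

*Proof.* Let the players first round their inputs to a fine finite grid. Then all sets below are measurable, and the error is at most $\xi'=1.01\xi$. Let $\mu$ be the uniform probability measure on $[-1,1]^k$. Fix the coins so that the failure probability under $\mu\times\mu$ is at most $0.01$.

**Step 1: A good rectangle.** Rectangles of measure less than $2^{-L-2}$ have total measure at most $1/4$. Rectangles with conditional failure probability above $1/16$ have total measure at most $0.16$. Choose a rectangle $U\times V$ of neither kind, and let $z$ be its output.

Let $U'$ be the set of $u\in U$ for which the protocol fails on at most $1/8$ of $V$. By Markov's inequality, $\mu(U')\ge\mu(U)/2$.

**Step 2: Vectors with a large determinant.** Let $u$ be uniform on $U'$, and put $\Sigma=\mathbb E[uu^{\mathsf T}]$. The Gaussian maximizes differential entropy among distributions with a given second-moment matrix. Hence
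$$\big(2^k\mu(U')\big)^2\le(2\pi e)^k\det\Sigma .$$
For independent copies $u_1,\dots,u_k$ of $u$, expanding the determinant gives $\mathbb E[\det(u_1,\dots,u_k)^2]=k!\det\Sigma$. We have $k!\ge(k/e)^k$ and $2/(\pi e^2)>1/16$. So there are $u_1,\dots,u_k\in U'$ with
$$|\det(u_1,\dots,u_k)|\ge\mu(U')\,(\sqrt k/4)^k .$$

Put $a_i=B^{\mathsf T}u_i$, and let $d_i$ be the distance from $a_i$ to the span of $a_1,\dots,a_{i-1}$. Define $\omega_i=\max\{0,\log(d_i/\xi')\}$ and $W=\sum_i\omega_i$. Since $\prod_id_i=|\det B|\,|\det(u_1,\dots,u_k)|$,
$$W\ge k\log\frac{|\det B|^{1/k}\sqrt k}{4\xi'}-\log\frac1{\mu(U)}-1. \tag{1}$$

**Step 3: Slabs have small intersections.** Let $S_i=\{v:|\langle a_i,v\rangle-z|\le\xi'\}$. Take a standard Gaussian vector $v$, with coordinates $g_1,\dots,g_k$ in the Gram–Schmidt basis of $a_1,\dots,a_k$.

Then $\langle a_i,v\rangle$ equals $d_ig_i$ plus a function of $g_1,\dots,g_{i-1}$. So, conditioned on those earlier coordinates, $v\in S_i$ with probability at most $2^{-\omega_i}$. The density of $\mu$ is at most $(\sqrt{2\pi e}/2)^k\le3^k$ times the Gaussian density. Therefore, for every $I\subseteq[k]$,
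$$\mu\Big(\bigcap_{i\in I}S_i\Big)\le3^k\,2^{-\sum_{i\in I}\omega_i}.$$

**Step 4: Conclusion.** A uniform $v\in V$ misses each $S_i$ with probability at most $1/8$. By Markov's inequality, at least $3/4$ of $V$ lies in slabs of total weight at least $W/2$. A union bound over $I$ gives $\frac34\mu(V)\le6^k2^{-W/2}$. Combining this with (1),
$$k\log\frac{|\det B|^{1/k}\sqrt k}{144\,\xi'}\le\log\frac1{\mu(U)}+2\log\frac1{\mu(V)}+2\le2L+6 .$$
Finally, $144\xi'\le150\xi$. ∎

**Theorem 4.3.** If $\eta_k(f)\ge750\varepsilon$, then
$$\bar{\mathrm R}_\varepsilon(f)+\log\frac1\varepsilon=\Omega\Big(k\log\frac{\eta_k(f)}{750\,\varepsilon}\Big).$$

*Proof.* Let $B$ attain $\delta_k$. Regard $u/k$ and $v/k$ as signed measures on the rows and columns of $B$. Lemma 4.1 estimates $u^{\mathsf T}Bv$ within $\xi=5\varepsilon k^2$. Apply Lemma 4.2. ∎

*Proof of the lower bound in Theorem 1.3.* If $\kappa_\varepsilon<3000$, the claim holds for $c\le1/3000$. Otherwise let $j=\lfloor\kappa_\varepsilon/3000\rfloor$. Lemma 2.1 gives $\eta_j\ge1500\varepsilon$. Theorem 4.3 then gives $\bar{\mathrm R}_\varepsilon(f)+\log(1/\varepsilon)=\Omega(j)$. ∎

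### 4.1 Boolean functions of high rank

**Corollary 4.4.** Every non-constant $\{0,1\}$-valued $f$ satisfies
$$\bar{\mathrm R}_\varepsilon(f)=\Omega(\kappa_\varepsilon(f))=\Omega\big(\min\{\varepsilon^{-2/3},\operatorname{rank}f\}\big).$$

*Proof.* Some row or column of $f$ is non-constant, so one player can make $f(p,q)$ equal any number in $[0,1]$. There are $\max\{2,\lfloor1/(3\varepsilon)\rfloor\}$ such numbers at pairwise distance greater than $2\varepsilon$, and the transcript must distinguish them. Hence $\bar{\mathrm R}_\varepsilon(f)=\Omega(\log(1/\varepsilon))$. This absorbs the additive loss in Theorem 1.3.

For every $k\le\operatorname{rank}f$, some $k\times k$ minor is a nonzero integer. So $\delta_k\ge1$, and $\kappa_\varepsilon\ge\min\{\lfloor\varepsilon^{-2/3}\rfloor,\operatorname{rank}f\}$. ∎

### 4.2 Set-disjointness

For $x,y\subseteq[n]$, let $\mathsf{DISJ}_n(x,y)$ be $1$ if $x\cap y=\emptyset$ and $0$ otherwise.

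**Theorem 4.5.** Fix an integer $d\ge1$. For large $n$ and $n^{-d}\le\varepsilon\le1/n$, we have $\bar{\mathrm R}_\varepsilon(\mathsf{DISJ}_n)=\Theta_d(n/\varepsilon)$.

*Proof.* The upper bound follows from Theorem 1.3. For the lower bound, we combine the double-indexing construction of [GMRSW25] with a Hadamard matrix.

**Parameters.** Put $C_d=1500\cdot3^{d+2}$. Let $r$ be the largest power of two that is at most $n/C_d$. Let $m$ be the largest power of two that is at most $1/(C_d\varepsilon r)$; this quantity is at least $1$ because $\varepsilon\le 1/n$.

Since $m=O_d(n^{d-1})$, we have $m\le r^d$ for large $n$. So there is an $m\times m$ Hadamard matrix $H=H_1\otimes\dots\otimes H_d$ whose factors are Hadamard matrices of order at most $r$. We index its rows and columns by tuples $a=(a_1,\dots,a_d)$ and $b=(b_1,\dots,b_d)$.

**Encoding a vector.** Choose $d+2$ disjoint blocks of size $r$ in $[n]$, and identify each with $[r]$. For $w\in[-1,1]^r$, let $S$ be a random subset of a block that contains $j$ with probability $(1-w_j)/2$. Let $\phi_w$ be twice the law of $S$, minus the unit mass at $\emptyset$. Then
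$$\|\phi_w\|_1\le3,\qquad\mathsf{DISJ}(\phi_w,\{j\})=w_j .$$
Shorter vectors are padded with zeros.

**The reduction.** Alice holds numbers $u(i,j,a)\in[-1,1]$ and Bob holds numbers $v(i,j,b)\in[-1,1]$, where $i,j\in[r]$. They form the following signed measures, with one tensor factor for each block:
$$P=\frac1{rm}\sum_{i,a}\phi_{u(i,\cdot,a)}\otimes\{i\}\otimes\bigotimes_{\ell=1}^d\phi_{H_\ell(a_\ell,\cdot)},$$
$$Q=\frac1{rm}\sum_{j,b}\{j\}\otimes\phi_{v(\cdot,j,b)}\otimes\bigotimes_{\ell=1}^d\{b_\ell\}.$$
Disjointness is multiplicative over blocks, so
$$(rm)^2\,\mathsf{DISJ}(P,Q)=\sum_{i,j,a,b}u(i,j,a)H(a,b)v(i,j,b)=u^{\mathsf T}(I_{r^2}\otimes H)v .$$

We have $\|P\|_1\le3^{d+1}$ and $\|Q\|_1\le3$. After rescaling, Lemma 4.1 estimates this bilinear form within $\xi=5\cdot3^{d+2}\varepsilon(rm)^2$.

The matrix $B=I_{r^2}\otimes H$ has order $k=r^2m$, and $|\det B|^{1/k}\sqrt k=rm$. Our choice of $m$ ensures $rm\ge300\xi$. Lemma 4.2 now gives
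$$\bar{\mathrm R}_\varepsilon(\mathsf{DISJ}_n)+\log(1/\varepsilon)=\Omega(r^2m)=\Omega_d(n/\varepsilon).$$
The logarithmic term is negligible. ∎

### 4.3 Every exponent occurs

**Lemma 4.6.** Let $N$ be large and $1/N\le\rho\le1/4$. Let $A$ be an $N\times N$ matrix of independent Bernoulli$(\rho)$ entries, and let $K=\lfloor N/480\rfloor$. With probability at least $0.8$, both $\delta_K(A)^2$ and $\delta_K(J-2A)^2$ are at least $\rho K/(4e)$.

*Proof.* Put $E=A-\rho J$. By Chebyshev's inequality applied to the number of ones, $\|E\|_F^2\ge\rho N^2/2$ with probability $1-O(1/N)$.

In the expansion of $\mathbb E\operatorname{tr}((EE^{\mathsf T})^2)$, only terms with a repeated row or column index survive. So this expectation is at most $2N^3\rho^2+N^2\rho\le3N^3\rho^2$. With probability at least $0.9$, the trace is at most $30N^3\rho^2$.

Suppose both events hold. By Cauchy–Schwarz, the $K$ largest squared singular values of $E$ sum to at most $\sqrt{30KN^3}\,\rho\le\rho N^2/4$. So $E$ has squared Frobenius distance at least $\rho N^2/4$ from every matrix of rank at most $K$.

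The matrices $A$ and $J-2A$ differ from $E$ and $-2E$ by multiples of $J$. Each therefore has squared distance at least $\rho N^2/4$ from every matrix of rank less than $K$. Apply Corollary 2.3 with uniform $p$ and $q$. ∎

**Theorem 4.7.** For each $c\in(2/3,1)$ there are $\varepsilon_0>0$ and $n$-bit Boolean functions $f_n$ such that, for all $2^{-n}\le\varepsilon\le\varepsilon_0$,
$$\Omega_c(\varepsilon^{-c})\le\bar{\mathrm R}_\varepsilon(f_n)\le O_c(n\,\varepsilon^{-c}).$$

*Proof.* Put $\alpha=3-2/c\in(0,1)$ and $C=\max\{e^2,6/(1-\alpha)\}$. For large $N$, draw $A$ as in Lemma 4.6 with $\rho=N^{\alpha-1}/4$.

Let $m=\lceil Ck^{1+\alpha}\rceil$. The probability that some $k\times k$ submatrix of $A$ has at least $m$ ones is at most
$$\Big(\frac{eN}k\Big)^{2k}\Big(\frac{ek^2\rho}m\Big)^m\le\Big(\frac k{eN}\Big)^{(1-\alpha)Ck-2k}\le e^{-4k}.$$
These probabilities sum to less than $0.02$. So there is a matrix $A_N$ with two properties:

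- Every $k\times k$ submatrix has at most $Ck^{1+\alpha}$ ones.
- $\delta_{\lfloor N/480\rfloor}(A_N)=\Omega(N^{\alpha/2})$.

Let $f_n$ be block diagonal with blocks $A_{2^j}$ for $j_0\le j<n$, padded with zeros. Here $j_0$ depends only on $c$.

Suppose a $k\times k$ submatrix $B$ of $f_n$ uses $r_j$ rows and $s_j$ columns of block $j$. Its number of ones is at most
$$\sum_jC\max\{r_j,s_j\}^{1+\alpha}\le C(2k)^{1+\alpha}.$$
Hadamard's inequality and AM–GM give $|\det B|^{2/k}\le\|B\|_F^2/k=O_c(k^\alpha)$. So $\eta_k=O_c(k^{-1/c})$ for all $k$.

Conversely, $\eta_k=\Omega(k^{-1/c})$ for each $k=\lfloor2^j/480\rfloor$ with $j_0\le j<n$. Thus $\kappa_\varepsilon(f_n)=\Theta_c(\varepsilon^{-c})$ in the stated range. Apply Theorem 1.3 and Corollary 4.4. ∎

## 5 Lower bound from nearly maximal determinants

This section proves Theorem 1.4.

### 5.1 Proof overview

We follow [GMRSW25] in giving each player a list of random points and splitting the protocol's rectangles into blockwise-dense pieces. Their proof bounds the correlations between the terms $f(x_i,y_j)$ by the discrepancy of $f$. Under our hypothesis that discrepancy may be large.

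We therefore correlate $f$ with a second function $g$ of small spectral norm, as in the generalized discrepancy method [Kla07, She11]. We also attach random signs to the points. The signs give a fourth-moment bound, which lets us handle constant failure probability.

### 5.2 Preliminaries

In this section $\mu$ denotes uniform measure. Fix $\Lambda>1$ and a finite set $Z$. A set $U\subseteq Z^s$ is *dense outside $I\subseteq[s]$* if its elements all agree on $I$ and
$$\Pr_{x\in U}[x_S=a]\le(\Lambda/|Z|)^{|S|}\qquad\text{for all }S\subseteq[s]\setminus I\text{ and }a\in Z^S .$$
We call the coordinates outside $I$ *free*. The following is the density-restoring partition of [GLMWZ16, GPW17].

**Lemma 5.1.** Every nonempty $U\subseteq Z^s$ can be partitioned into pieces, each dense outside some set $I$, so that the piece containing a uniform $x\in U$ satisfies
$$\mathbb E|I|\le\frac{\log(1/\mu(U))+2}{\log\Lambda}.$$

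*Proof.* Let $W$ be the part of $U$ not yet removed. Choose an inclusion-maximal $I$ for which some $a$ satisfies $\Pr_{x\in W}[x_I=a]\ge(\Lambda/|Z|)^{|I|}$. The empty set qualifies, so such an $I$ exists. Remove the piece $\{x\in W:x_I=a\}$ and repeat.

By maximality, this piece is dense outside $I$. It has at most $|Z|^{s-|I|}$ elements, so $\Lambda^{|I|}\le1/\mu(W)$.

List the elements of $U$ in reverse order of removal. When the $\ell$-th element is removed, $|W|\ge\ell$. So the average of $\log(|U|/|W|)$ is at most $|U|^{-1}\sum_\ell\log(|U|/\ell)\le\log e<2$. ∎

**The witness.** Let $B$ attain $\delta_K(f)$, and let $O$ be the orthogonal factor in its polar decomposition. The entrywise inner product $\langle B,O\rangle$ is the sum of the singular values of $B$. By AM–GM, it is at least $\tau K^{3/2}$.

Put $Z=[K]\times\{\pm1\}$, and define
$$h((a,\sigma),(b,\sigma'))=\sigma\sigma'B_{ab},\qquad g((a,\sigma),(b,\sigma'))=\sigma\sigma'\sqrt K\,O_{ab}.$$
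Under the uniform distribution on $Z\times Z$,
$$|h|\le1,\qquad\mathbb E[g^2]=1,\qquad\mathbb E[gh]\ge\tau . \tag{2}$$
Since $O$ is orthogonal, all $\varphi,\psi:Z\to\mathbb R$ satisfy
$$\big|\mathbb E[\varphi(x)g(x,y)\psi(y)]\big|\le K^{-1/2}\,\|\varphi\|_{L_2(\mu)}\|\psi\|_{L_2(\mu)} . \tag{3}$$
From now on, $\Lambda=K^{1/16}$.

**Lemma 5.2.** Let $U\subseteq Z^s$ be dense outside $I$, and let $V\subseteq Z^t$ be dense outside $J$. Draw $(x,y)$ uniformly from $U\times V$. Let $i\notin I$, $j\notin J$ and $(i',j')\ne(i,j)$. Then each of
$$\mathbb E[g(x_i,y_j)],\qquad\mathbb E[g(x_i,y_j)h(x_{i'},y_{j'})]$$
has absolute value at most $K^{-1/4}$. If $i'\notin I$ and $j'\notin J$, the same bound holds for $\mathbb E[g(x_i,y_j)g(x_{i'},y_{j'})]$.

*Proof.* Let $\phi$ be the second factor, which is $1$, $h(x_{i'},y_{j'})$ or $g(x_{i'},y_{j'})$. By symmetry, assume $j'\ne j$.

The free coordinates among $x_i,x_{i'}$ have a joint density $r\le\Lambda^2$ with respect to uniform measure. The free coordinates among $y_j,y_{j'}$ have a joint density $r'\le\Lambda^2$. So the expectation equals $\mathbb E[r\,r'\,g(x_i,y_j)\,\phi]$, where the free coordinates are now independent and uniform.

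Condition on all coordinates except $x_i$ and $y_j$. Then $r\phi$ depends only on $x_i$, and $r'$ depends only on $y_j$. By (3), the conditional expectation has absolute value at most $K^{-1/2}\Lambda^4(\mathbb E_{x_i}\phi^2)^{1/2}$.

In each of the three cases, $\mathbb E[\phi^2]\le1$. Averaging over the conditioning and applying Jensen's inequality gives the bound $K^{-1/2}\Lambda^4=K^{-1/4}$. ∎

### 5.3 Proof of Theorem 1.4

For independent uniform $x\in Z^s$ and $y\in Z^t$, put $N=st$ and
$$F=\sum_{i\le s}\sum_{j\le t}h(x_i,y_j).$$

**Lemma 5.3.** Consider a deterministic protocol in which Alice sends at most $L_A$ bits and Bob at most $L_B$ bits. Suppose
$$s\ge\frac{512(L_A+2)}{\tau^2\log K},\qquad t\ge\frac{512(L_B+2)}{\tau^2\log K},\qquad N\le\frac{\tau K^{1/4}}8 .$$
Then every function $\hat F$ of the transcript with $|\hat F|\le N$ satisfies $\|F-\hat F\|_2\ge\tau\sqrt N/3$.

*Proof.* Let $U\times V$ be the protocol rectangle containing $(x,y)$. For fixed $y$, the possible sets $U$ partition $Z^s$ into at most $2^{L_A}$ parts. Hence $\mathbb E\log(1/\mu(U))\le L_A$. Similarly, $\mathbb E\log(1/\mu(V))\le L_B$.

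Refine both sides of each rectangle using Lemma 5.1. Let $I$ and $J$ be the fixed coordinates of the refined rectangle containing $(x,y)$. By the assumptions on $s$ and $t$,
$$\mathbb E|I|\le\tau^2s/32,\qquad\mathbb E|J|\le\tau^2t/32 .$$
Define
$$G=\sum_{i\notin I,\ j\notin J}g(x_i,y_j).$$

The estimate $\hat F$ is constant on each refined rectangle. Applying Lemma 5.2 on each of them, and using $\mathbb E[g^2]=1$, we get
$$|\mathbb E[\hat FG]|\le N^2K^{-1/4},\qquad\mathbb E[G^2]\le N+N^2K^{-1/4}\le2N .$$

Now expand $\mathbb E[FG]$. By Lemma 5.2, the terms with two different index pairs contribute at most $N^2K^{-1/4}$ in absolute value. By (2) and Cauchy–Schwarz, the terms with equal index pairs contribute
$$\sum_{i,j}\mathbb E\big[(gh)(x_i,y_j)\,\mathbf 1_{\{i\notin I,\,j\notin J\}}\big]\ \ge\ \tau N-\sum_{i,j}\Pr[i\in I\text{ or }j\in J]^{1/2}.$$
By concavity, the last sum is at most $N(\mathbb E|I|/s+\mathbb E|J|/t)^{1/2}\le\tau N/4$. Therefore
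$$\mathbb E[(F-\hat F)G]\ge\tfrac34\tau N-2N^2K^{-1/4}\ge\tfrac12\tau N .$$
Cauchy–Schwarz and $\|G\|_2\le\sqrt{2N}$ finish the proof. ∎

*Proof of Theorem 1.4.* Apply Lemma 4.1 with $\gamma=(\tau/66)^4$. Let $L_A$ and $L_B$ be the resulting communication bounds. Let $s$ and $t$ be the least integers that satisfy the first two conditions of Lemma 5.3. Since $\log(1/\varepsilon)\le\log K$,
$$s=O\Big(\frac{\log(2/\tau)}{\tau^2}\Big(1+\frac{M_A}{\log K}\Big)\Big),$$
and the same bound holds for $t$ with $M_B$.

It therefore suffices to show $N\ge\tau^2/(900\varepsilon^2)$. If $N>\tau K^{1/4}/8$, this follows from $K^{1/4}\ge\varepsilon^{-2}$. So assume $N\le\tau K^{1/4}/8$.

Alice turns $x=((a_i,\sigma_i))_{i\le s}$ into the signed measure that places weight $\sigma_i/s$ on row $a_i$ of $B$, for each $i$. Bob does the same with $y$ and the columns. The value of $f$ on these two measures is $F/N$. After fixing the coins, we obtain a deterministic protocol with an output in $[-N,N]$ that is within $5\varepsilon N$ of $F$, except with probability $\gamma$.

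Put $\Gamma=\gamma^{-1/4}\sqrt N$. Let $\hat F$ be this output clipped to $[-\Gamma,\Gamma]$, and let $F'$ be $F$ clipped to the same interval. Then
$$\|F'-\hat F\|_2\le5\varepsilon N+2\Gamma\sqrt\gamma=5\varepsilon N+2\gamma^{1/4}\sqrt N .$$

Conditioned on the row and column indices, $F$ is a degree-two polynomial in independent signs, with second moment at most $N$. Bonami's lemma [OD14, Chapter 9] says that a degree-two polynomial $P$ in independent signs has $\mathbb E[P^4]\le81\,\mathbb E[P^2]^2$. So $\mathbb E[F^4]\le81N^2$, and
$$\|F-F'\|_2\le\big(\mathbb E[F^4]/\Gamma^2\big)^{1/2}\le9\gamma^{1/4}\sqrt N .$$

Adding the two bounds gives $\|F-\hat F\|_2\le5\varepsilon N+\tau\sqrt N/6$. Comparing with Lemma 5.3 yields $5\varepsilon N\ge\tau\sqrt N/6$. This is the required bound on $N$. ∎

### 5.4 The hardest functions

**Corollary 5.4.** For a family $f_n:\{0,1\}^n\times\{0,1\}^n\to[-1,1]$, the following are equivalent.

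1. $\delta_K(f_n)=\Omega(\sqrt K)$ for some $K=2^{\Omega(n)}$.
2. There are constants $c,\varepsilon_0>0$ such that $\bar{\mathrm R}_\varepsilon(f_n)=\Theta(n/\varepsilon)$ for all $2^{-cn}\le\varepsilon\le\varepsilon_0$.
3. $\bar{\mathrm R}_\varepsilon(f_n)=\Omega(n/\varepsilon)$ for some $\varepsilon=2^{-\Theta(n)}$.

*Proof.* Theorems 1.4 and 1.3 show that 1 implies 2. Clearly 2 implies 3.

Assume 3. The upper bound of Theorem 1.3 forces $K:=\kappa_\varepsilon(f_n)=\Omega(1/\varepsilon)=2^{\Omega(n)}$. Then $\delta_K\ge\varepsilon K^{3/2}=\Omega(\sqrt K)$, which is 1. ∎

**Small discrepancy implies our hypothesis.** Let $f$ be $\pm1$-valued. Suppose that, under some product distribution $p\times q$, every rectangle $R$ has $|\mathbb E[f\mathbf 1_R]|\le D$, where $D\le1/64$.

The matrix $M_{xy}=\sqrt{p(x)}\,f(x,y)\sqrt{q(y)}$ has Frobenius norm $1$. Its spectral norm satisfies
$$\|M\|^4\le\operatorname{tr}((MM^{\mathsf T})^2)=\mathbb E[f(x,y)f(x,y')f(x',y)f(x',y')]\le4D .$$
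For the last step, fix $x'$ and $y'$ and split into four rectangles according to the signs $f(x,y')$ and $f(x',y)$.

Let $K=\lfloor1/(4\sqrt D)\rfloor$. Every matrix of rank less than $K$ has squared Frobenius distance at least $1-K\|M\|^2\ge1/2$ from $M$. Corollary 2.3 gives $\delta_K\ge\sqrt{K/(2e)}$. So Theorem 1.4 applies with $\tau=1/3$ and $\log K=\Theta(\log(1/D))$. This recovers the discrepancy trade-off of [GMRSW25].

**The converse fails.** Take $f=J-2A$ from Lemma 4.6, with $N=2^n$ and $\rho=1/4$. With probability at least $0.8$, it satisfies condition 1 of Corollary 5.4.

Let $m=100n$. By Hoeffding's inequality and a union bound, every $m\times m$ submatrix of $f$ has mean at least $1/4$, except with probability $2^{2nm}e^{-m^2/32}=o(1)$. Fix an $f$ with both properties, and consider any $p\times q$.

- If $p$ or $q$ has an atom of mass at least $1/m$, then that row or column contains a monochromatic rectangle of mass at least $1/(2m)$.
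- Otherwise, $p$ and $q$ are mixtures of uniform distributions on sets of size $m$. Then $f(p,q)\ge1/4$.

So $f$ has discrepancy $\Omega(1/n)$ under every product distribution, and the discrepancy theorem gives at best $\Omega(\log n/\varepsilon)$. Corollary 5.4 gives the tight bound $\Omega(n/\varepsilon)$.

## 6 Further related work

**Determinants and discrepancy.** The quantity $\max_k\delta_k$ is the determinant lower bound on hereditary discrepancy of Lovász, Spencer and Vesztergombi [LSV86]. The determinant estimate in Theorem 3.1 is in line with Matoušek's discrepancy bound [Mat95], which also rests on Haussler's theorem. What is new here is its use for communication.

**Quadrature and sparsification.** Removing a low-rank part before sampling is the classical method of control variates. Kernel quadrature and kernel thinning construct sparse measures that outperform independent samples [HOL22, DM21]. Lemma 2.4 is a result of this type in which the relevant kernel depends on Alice's unknown input. Andoni, Błasiok and Filtser [ABF23] use sparsification to estimate inner products in normed spaces.

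**Gap-Hamming and direct sums.** The spectral lower bounds of [GMRSW25] reduce from the Gap-Hamming theorem of Chakrabarti and Regev [CR12]. Lemma 4.2 treats a general matrix directly, so it can use singular values of very different sizes at once. Sawettamalya and Yu [SY26] prove a direct-sum theorem for approximating $\sum_if(x_i,y_i)$, through the variance that remains given the transcript. Their terms have independent inputs, while the terms of our sum $F$ share inputs.

**Set-disjointness.** The earlier $\Omega(n/\sqrt\varepsilon)$ bound comes from work on set joins [VWWZ15]. Hunter, Milojević, Sudakov and Tomon [HMST26] study the different problem of deciding a single instance drawn from a known product distribution.
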